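\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\def\R{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Colored Ray Configurations from Half-Plane Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Fabila-Monroy et al.: pairwise-disjoint rays from any $n$ red and $n$ blue points in strong general position induce $\Omega(2^{\sqrt n}/n)$ different cyclic color sequences at infinity.
We cut the point set by successive half-planes and shoot parallel rays from each piece, so that one inequality shows all the rays to be disjoint.
The argument yields the explicit bound $2^{\sqrt n}/(3n)$.
It also recovers the known lower bounds for the alternation number and for point sets in general position.
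\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ consist of $n$ red and $n$ blue points in the plane, and shoot from every point a ray of its own color, so that no two rays meet.
Far from $S$, the rays form a cyclic sequence of colors.
How many such sequences are guaranteed to occur, wherever the points are placed?

The question was first considered for $n$ labeled points by Garc\'{\i}a, Hurtado, Tejel and Urrutia~\cite{GHTU}.
They proved that, up to subexponential factors, the number of cyclic orders lies between $2^n$ and $4^n$.
The colored version is due to Fabila-Monroy et al.~\cite{FM}.
Their main lower bound~\cite[Theorem~1]{FM} states that the number $\gamma(S)$ of color sequences is $\Omega(2^{\sqrt n}/n)$ whenever $S$ is in strong general position.
They also construct sets with $\gamma(S)\le 2^{O(\sqrt n\log n)}$.

The proof in~\cite{FM}, which is the only one we know of, takes a ham-sandwich cut, a non-crossing red-blue matching across the cut, and a submatching with monotone angles given by the Erd\H{o}s-Szekeres Theorem~\cite{ES}.
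Each selected segment is prolonged to two overlapping rays.
The other points then receive rays that avoid these, a step left to the reader, and finally the overlapping pairs are tilted apart.
Since the matching has $\lfloor n/2\rfloor$ segments, the exponent that this argument guarantees is about $\sqrt{n/2}$, rather than the stated $\sqrt n$.

In this note we prove the bound as stated, without appealing to any other result.
We keep two ideas from~\cite{FM}: selecting red-blue pairs across a line according to their directions, and gaining a factor of two from the two ways of tilting each pair.
The difference is that we use the pairs to cut off half-planes, and give the same direction to all the points removed by one cut.
The cuts are found greedily, so neither the Ham-Sandwich Theorem nor a matching theorem is needed.
All the rays are defined by one formula, so there is no partial set of rays to complete.
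Moreover, upward and downward rays can be mixed at no extra cost, and this gives the exponent $\sqrt n$.

The proof is in Section~\ref{subsec:main}.
In Section~\ref{subsec:more} we deduce from it the lower bounds in Theorems~2 and~3 of~\cite{FM}.

\section{Notation and definitions}

We follow the terminology of~\cite{FM}, and write $[k]=\{1,\ldots,k\}$.
Throughout, $S$ has $n$ red and $n$ blue points and is in \emph{general position}, meaning that no three points are collinear.
It is in \emph{strong general position} if, in addition, no two lines spanned by $S$ are parallel.

The ray with apex $p$ and direction $v$ is $h(p,v)=\{p+\lambda v\mid\lambda\ge0\}$.
Let $H$ contain one ray from each point of $S$, colored as its apex.
Its \emph{configuration} $C(S,H)$ is the cyclic sequence of the colors of the rays, read clockwise along a sufficiently large circle.
The configuration is \emph{feasible} from $S$ if it arises from pairwise-disjoint rays, and $\gamma(S)$ counts the feasible configurations.
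The \emph{alternation number} of a configuration is the number of times that red is immediately followed by blue.
If no ray is horizontal, the \emph{word} of $H$ is the linear sequence obtained by starting the reading at the leftmost point of the circle.
At most $2n$ words correspond to one configuration.

For $s\in\R$, consider the linear function
\[ f_s(x,y)=x-sy. \]
Every non-horizontal line has an equation $f_s=c$.
We call $s$ its \emph{slant}, and say that the points with $f_s<c$ are to its \emph{left} and those with $f_s>c$ to its \emph{right}.
Note that $f_{s\pm\varepsilon}=f_s\mp\varepsilon y$.
Hence, if the points of $S$ have distinct ordinates, the following holds for all small $\varepsilon>0$.
\begin{itemize}
\item[$(*)$] On $S$, the functions $f_{s+\varepsilon}$ and $f_{s-\varepsilon}$ keep every strict inequality between values of $f_s$, and they break every tie, in opposite ways.
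\end{itemize}

\section{Disjoint rays}

We first bound $\gamma(S)$ in strong general position.
We then turn to the alternation number and to sets that span parallel lines.

\subsection{The lower bound on $\gamma(S)$}
\label{subsec:main}

\begin{theorem}\label{theo:main}
If $S$ is in strong general position, then $\gamma(S)\ge 2^{\sqrt n}/(3n)$.
\end{theorem}

We prepare the proof with two short lemmas.
The first is the familiar device of repeatedly deleting a convex hull edge that joins two separated color classes; see, for instance,~\cite{AGHNR,HS}.

\begin{lemma}\label{lem:lines}
After a suitable rigid motion, the points of $S$ have distinct ordinates and there are $m\ge n/2$ non-horizontal lines $\ell_1,\ldots,\ell_m$ such that $\ell_i$ passes through a red point $p_i$ and a blue point $q_i$, and $p_j,q_j$ are to the right of $\ell_i$ whenever $i<j$.
\end{lemma}

\begin{proof}
Move $S$ so that its ordinates are distinct, with $n$ points on each side of the $x$-axis and $m\ge n/2$ red points above it.
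There are $n-m$ red points below the axis, and hence $m$ blue ones.
Among the segments joining an upper red point to a lower blue point, let $p_1q_1$ be one that meets the axis furthest to the left, and let $\ell_1$ be its line.
The other $2m-2$ of these points are not on $\ell_1$, by general position.
None is to its left, since joining such a point to $p_1$ or $q_1$ would give a better segment.
Now delete $p_1$ and $q_1$, and repeat.
\end{proof}

Call a sequence \emph{expanding} if each term is larger than all the earlier terms or smaller than all of them.
After exchanging positions and values, the second lemma is a known bound on unimodal subsequences; see Chung~\cite{Chung}.
We prove it with the labels that Seidenberg~\cite{Sei} used for the Erd\H{o}s-Szekeres Theorem.

\begin{lemma}\label{lem:expanding}
Every sequence $s_1,\ldots,s_d$ of distinct real numbers has an expanding subsequence of length $k>\sqrt{2d}-1/2$.
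\end{lemma}

\begin{proof}
Take a longest increasing and a longest decreasing subsequence starting at $s_i$, of lengths $a_i$ and $b_i$.
Their union is expanding and has $a_i+b_i-1$ terms; let $k$ be the maximum of this number over $i\in[d]$.
For $i<j$, we have $a_i>a_j$ if $s_i<s_j$, and $b_i>b_j$ otherwise.
Thus the $(a_i,b_i)$ are distinct pairs of positive integers with sum at most $k+1$, and $2d\le k(k+1)<(k+1/2)^2$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05,>=stealth]
\draw[gray,dotted] (-1.6,0)--(7,0);
\draw[gray,dashed] (0,-2)--(0,2);
\draw[gray,dashed] (1,-2)--(3,2);
\draw[gray,dashed] (6,-2)--(4,2);
\node[below] at (0,-2) {$\ell_1$};
\node[below] at (1,-2) {$\ell_2$};
\node[above] at (4,2) {$\ell_3$};
\foreach \xa/\ya/\xb/\yb in {0/0.8/0.18/2, -1/-0.5/-0.625/2, 2.5/1/2.85/2, 4.7/0.6/6.39/-2, 3.2/-0.3/4.305/-2}
 {\draw[red,->] (\xa,\ya)--(\xb,\yb); \fill[red] (\xa,\ya) circle (2pt);}
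\foreach \xa/\ya/\xb/\yb in {0/-1/0.45/2, 1.65/-0.7/2.595/2, 1.1/0.4/1.66/2, 5.45/-0.9/6.165/-2, 3.5/0.2/4.93/-2}
 {\draw[blue,->] (\xa,\ya)--(\xb,\yb); \draw[blue,fill=white] (\xa,\ya) circle (2pt);}
\node[left] at (0,0.8) {$p_1$};    \node[left] at (0,-1) {$q_1$};
\node[right] at (2.5,1) {$p_2$};   \node[right] at (1.65,-0.7) {$q_2$};
\node[right] at (4.7,0.6) {$p_3$}; \node[left] at (5.45,-0.9) {$q_3$};
\end{tikzpicture}
\caption{Three cuts with slants $0,\frac12,-\frac12$, and one of the eight resulting sets of rays.}
\label{fig:cuts}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $d$ be the number of different slants among the lines of Lemma~\ref{lem:lines}.
Assuming only general position, we show that
\begin{equation}\label{eq:bound}
\gamma(S)\ge 2^{\sqrt{2d}}/(3n).
\end{equation}
This suffices, because in strong general position $d=m\ge n/2$.

By Lemma~\ref{lem:expanding}, applied to one line of each slant, we can pass to a subsequence of $k>\sqrt{2d}-1/2$ lines, renamed $\ell_1,\ldots,\ell_k$, whose slants $s_1,\ldots,s_k$ are expanding.
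For $i=1,\ldots,k-1$ in turn, remove from $S$ the set $S_i$ of remaining points that lie on $\ell_i$ or to its left, and let $S_k$ be the rest.
Then $p_i,q_i\in S_i$ for all $i\in[k]$, and
\begin{equation}\label{eq:sep}
f_{s_i}(p)<f_{s_i}(q)\qquad\text{for } p\in S_i,\ q\in S_j,\ i<j.
\end{equation}

Fix $\varepsilon>0$ so small that $(*)$ holds for every $s_i$ and any two $s_i$ differ by more than $2\varepsilon$.
Choose $t_i\in\{s_i-\varepsilon,s_i+\varepsilon\}$ independently for each $i\in[k]$, and shoot from every $p\in S_i$ the ray $h(p,v_i)$, where
\[
v_i=\begin{cases} \phantom{-}(t_i,1) & \text{if } s_i\ge s_1,\\ -(t_i,1) & \text{if } s_i<s_1.\end{cases}
\]
See Figure~\ref{fig:cuts}.

\emph{The rays are pairwise disjoint.}
Since the slants are expanding, $t_j$ is larger than all the earlier $t_i$ if $v_j$ points upwards, and smaller than all of them otherwise.
Thus $f_{t_i}(v_j)=|t_j-t_i|$ for $i\le j$.
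Take distinct points $p\in S_i$ and $q\in S_j$ with $i\le j$.
By $(*)$, we have $f_{t_i}(p)<f_{t_i}(q)$: for $i<j$ this comes from~\eqref{eq:sep}, and for $i=j$ it holds after exchanging $p$ and $q$ if necessary.
Hence, for all $\lambda,\mu\ge0$,
\[
f_{t_i}(p+\lambda v_i)=f_{t_i}(p)<f_{t_i}(q)\le f_{t_i}(q+\mu v_j).
\]

\emph{The $2^k$ choices give different words.}
The directions $v_1,\ldots,v_k$ are distinct, and their clockwise order starting from $(-1,0)$ does not depend on the choices.
So the rays from $S_i$ always fill the same interval of the word.
Within it they are sorted by the value of $f_{t_i}$, increasingly if $v_i$ points upwards and decreasingly otherwise.
The only points of $S$ on $\ell_i$ are $p_i$ and $q_i$.
By $(*)$, their rays always occupy the same two consecutive positions, and the choice of $t_i$ decides whether the red or the blue one comes first.

Therefore $\gamma(S)\ge 2^k/(2n)$, and~\eqref{eq:bound} follows because $2\sqrt2<3$.
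\end{proof}

\subsection{Alternation number and general position}
\label{subsec:more}

The same rays give many alternations.
The order of magnitude in the next statement is best possible, by~\cite[Theorem~2]{FM}.

\begin{theorem}\label{theo:alt}
If $S$ is in strong general position, then some configuration feasible from $S$ has alternation number greater than $\sqrt n-1/2$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{theo:main}, choose each $t_i$ so that the ray from $p_i$ comes immediately before the ray from $q_i$.
\end{proof}

Finally, we allow parallel lines.
When many of the cuts are parallel, we use the up-or-down argument from the proof of~\cite[Theorem~3]{FM}.

\begin{theorem}\label{theo:gp}
If $S$ is in general position, then $\gamma(S)\ge 2^{n^{1/3}}/(3n)$.
\end{theorem}

\begin{proof}
If the lines of Lemma~\ref{lem:lines} have at least $n^{2/3}/2$ different slants, apply~\eqref{eq:bound}.
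Otherwise, $c\ge n^{1/3}$ of them have a common slant $s$.
Let $t=s+\varepsilon$, with $\varepsilon$ as in $(*)$.
Then $f_t$ is injective on $S$, so rays with directions $\pm(t,1)$ are pairwise disjoint for any choice of signs.
Pick one of the two points on each of the $c$ lines and shoot upwards from it; shoot downwards from all the other points of $S$.
By $(*)$, the word begins with the $c$ chosen colors, in the left-to-right order of the lines.
Hence $\gamma(S)\ge 2^c/(2n)$.
\end{proof}

\section{Final remarks and open questions}

Monotone sequences are expanding, so the Erd\H{o}s-Szekeres Theorem can replace Lemma~\ref{lem:expanding} if a bound of the form $2^{\Omega(\sqrt n)}$ is enough.
The factor $\sqrt2$ gained by the lemma compensates for having only $n/2$ lines in Lemma~\ref{lem:lines}.

A factor of $\log n$ still separates the exponent in Theorem~\ref{theo:main} from that in the upper bound of~\cite[Theorem~5]{FM}, and we do not know whether either is of the right order.
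Nor do we know whether general position alone implies $\gamma(S)\ge 2^{\Omega(\sqrt n)}$.

\end{document}
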